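# Minimax estimation of the mean and the principal components of spatially distributed functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curves $X(\mathbf s_1),\dots,X(\mathbf s_N)$ are recorded at arbitrary points of $\mathbb R^d$, and their spatial dependence is controlled by two nonincreasing functions of distance. In this setting, Hörmann and Kokoszka bounded the errors of the sample mean and the sample covariance operator. Under their dependence assumptions, we find the minimax risks for the mean function, the covariance operator and the functional principal components, up to constants that do not depend on the locations or on the decay of dependence. The risks are expressed through minimal energies of the set of locations and are attained by weighted averages. For principal components, the dependence on the spectral gap is also sharp. For the usual centered covariance estimator, we remove both the assumption of more than four moments and the accompanying loss in the exponent. We also characterize the designs that admit uniformly consistent estimators.

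## 1. Introduction

We study the estimation of the mean function $\mu$, the covariance operator $C$ and the functional principal components (FPC's) from curves attached to spatial locations. Monitoring networks are rarely spread evenly, and nearby stations produce similar curves. The amount of information in such a sample is therefore not determined by its size.

Hörmann and Kokoszka [6] assume that the covariances between the curves, and between their tensor squares, are dominated by nonincreasing functions $h$ and $H$ of the distance. They bound the errors of the unweighted estimators by means of the largest fraction of the points in a ball, and show that these estimators can be inconsistent for clustered designs. They also give examples in which their rate for the sample mean is attained. These results do not show what other estimators can achieve on a given design. Moreover, their bound for the centered covariance estimator needs $4+\delta$ moments, and contains the rate for the mean raised to the power $\delta/(2+\delta)$.

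Gromenko et al. [5] proposed weighted estimators of the mean and the FPC's, with weights computed from fitted variograms, and evaluated them by simulation. For a known covariance, the choice of weights is the classical problem of best linear unbiased estimation, see Dette et al. [4]. Liu et al. [10] and Zhang and Li [16] study smoothing estimators for spatially dependent curves, and Jirak [7] obtains eigenfunction expansions for functional time series. The recent minimax results for FPC's of Bourarach et al. [3] and Yan and Yao [15] concern the discretization of the curves rather than their locations. Kojevnikov and Song [8] prove impossibility results for scalar data with cluster dependence. We are not aware of earlier matching upper and lower bounds for arbitrary spatial designs.

We obtain such bounds for all three problems. The risk for the mean is of the order of the minimal $h$-energy of the design, that is, the reciprocal of its capacity. The risk for $C$ involves the minimal $H$-energy and also the first power of the minimal $h$-energy, even though centering is a quadratic correction. The risk for an FPC can be of smaller order than the risk for $C$ divided by the squared spectral gap. Most of the work lies in the lower bounds, which apply to all estimators.

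Section 2 gives the assumptions and defines the energy of a design. Sections 3, 4 and 5 treat the mean, the covariance operator and the FPC's. Section 6 contains the proofs.

## 2. Preliminaries and assumptions

Let $\{X(\mathbf s),\mathbf s\in\mathbb R^d\}$ be a random field in $L^2=L^2([0,1])$ with finite second moments. Write $(x\otimes y)(f)=\langle x,f\rangle y$. As in [6], we suppose that $\mu=EX(\mathbf s)$ and $C=E[Y(\mathbf s)\otimes Y(\mathbf s)]$, where $Y(\mathbf s)=X(\mathbf s)-\mu$, do not depend on $\mathbf s$. No other stationarity or regularity is required. The Hilbert–Schmidt norm is $\|\cdot\|_{\mathcal S}$, and $e_1,e_2,\dots$ is a fixed orthonormal basis.

### 2.1. Functional principal components

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C$, and put $\lambda_0=\infty$. The FPC's $v_j$ are the corresponding unit eigenfunctions. The $j$th spectral gap is $\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})$. Since the sign of $v_j$ is arbitrary, we compare unit vectors using
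$$\operatorname{dist}(f,f')=\min\{\|f-f'\|,\|f+f'\|\}.$$

### 2.2. Dependence assumptions

An *envelope* is a nonincreasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)>0$ and $g(x)\to0$ as $x\to\infty$. It need not be continuous or positive definite. Let $h$ and $H$ be envelopes. The following are Assumptions 1 and 2 of [6], the second applied to the centered field.

**Assumption 1.** For all $\mathbf s,\mathbf s'$,
$$|E\langle Y(\mathbf s),Y(\mathbf s')\rangle|\le h(\|\mathbf s-\mathbf s'\|_2).\tag{1}$$

**Assumption 2.** For all $\mathbf s,\mathbf s'$, we have $E\|X(\mathbf s)\|^4<\infty$ and
$$|E\langle Y(\mathbf s)\otimes Y(\mathbf s)-C,\ Y(\mathbf s')\otimes Y(\mathbf s')-C\rangle_{\mathcal S}|\le H(\|\mathbf s-\mathbf s'\|_2).\tag{2}$$

Let $\mathcal P(h)$ be the class of fields satisfying Assumption 1, and $\mathcal P(h,H)$ the class satisfying both assumptions. Let $\mathcal P_{j,\alpha}(h,H)$ be the subclass in which the $j$th gap is at least $\alpha$. By (1),
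$$\lambda_1\le\|C\|_{\mathcal S}\le\operatorname{tr}C\le h(0).$$

### 2.3. Spatial distribution of the sampling points

A *design* is a finite set $\mathfrak S=\{\mathbf s_1,\dots,\mathbf s_N\}$ of distinct points. We write $X_k=X(\mathbf s_k)$, $Y_k=Y(\mathbf s_k)$ and $g_{kl}=g(\|\mathbf s_k-\mathbf s_l\|_2)$. A *weight vector* has nonnegative entries with sum one. The uniform weight vector is denoted by $u$.

**Definition 1.** The energy of a weight vector $w$ and the minimal energy of the design are
$$\mathcal E_g(w)=\sum_{k,l}w_kw_lg_{kl},\qquad \mathcal E_g^*=\mathcal E_g^*(\mathfrak S)=\min_w\mathcal E_g(w).$$
We denote a minimizer by $w^g$.

The bounds of [6] use the intensity $I_\rho=N^{-1}\max_k\#\{l:\|\mathbf s_k-\mathbf s_l\|_2\le\rho\}$. Separating the close pairs from the others gives
$$\mathcal E_g^*\le\mathcal E_g(u)\le g(\rho)+g(0)I_\rho.\tag{3}$$
If $\mathfrak S$ can be divided into $M$ sets of diameter at most $\rho$, the Cauchy–Schwarz inequality gives
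$$\mathcal E_g^*\ge g(\rho)/M.\tag{4}$$
In particular, $g(0)/N\le\mathcal E_g^*\le g(0)$.

A design contained in a cube of side $a$ is *evenly spread*, with constant $L\ge1$, if
$$I_\rho\le L\{N^{-1}+(\rho/a)^d\}\quad\text{for all }\rho\ge0.\tag{5}$$
The non-random regular designs of [6] satisfy (5) with $L$ independent of $N$.

**Lemma 1.** *Suppose that $\mathfrak S$ lies in a cube of side $a$, and set*
$$J_g=\frac{g(0)}N+\frac1{a^d}\int_0^a x^{d-1}g(x)\,dx.$$
*Then $\mathcal E_g^*\ge c_dJ_g$, where $c_d>0$ depends only on $d$. Under (5), $\mathcal E_g(u)\le dLJ_g$.*

The minimax risks that we study are
$$R_\mu=\inf_{\hat\mu}\sup_{\mathcal P(h)}E\|\hat\mu-\mu\|^2,\qquad R_C=\inf_{\hat C}\sup_{\mathcal P(h,H)}E\|\hat C-C\|_{\mathcal S}^2,$$
$$R_{j,\alpha}=\inf_{\hat v}\sup_{\mathcal P_{j,\alpha}(h,H)}E\operatorname{dist}^2(\hat v,v_j).$$
The infima are over all measurable functions of $X_1,\dots,X_N$, with $\|\hat v\|=1$. Throughout, $\kappa=(2\lceil2\sqrt d\,\rceil+1)^d$.

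## 3. Minimax estimation of the mean function

Put $\bar X_w=\sum_kw_kX_k$. Expanding the square and using (1), we obtain
$$E\|\bar X_w-\mu\|^2\le\mathcal E_h(w).\tag{6}$$
Together with (3), the case $w=u$ is Proposition 1 of [6]. Our first result shows that optimizing the weights in (6) is essentially the best that any estimator can do.

**Proposition 1.** *For every design and every envelope $h$,*
$$\kappa^{-1}\mathcal E_h^*\le R_\mu\le\mathcal E_h^*.$$
*The lower bound holds already in a model $X(\mathbf s)=(\theta+G(\mathbf s))e_1$, $\theta\in\mathbb R$, where $G$ is a stationary isotropic Gaussian field whose law depends only on $h$ and $d$. If the matrix $(h_{kl})$ is nonnegative definite, then $R_\mu=\mathcal E_h^*$.*

Thus $\bar X_{w^h}$ is exactly minimax whenever $h$ is a valid isotropic covariance function in $\mathbb R^d$, for example of the exponential or Matérn type.

**Example 1.** Let $N=2n^d$. Place half of the points in $[0,1)^d$ and the others on $\{1,\dots,n\}^d$. This is a Type A design in the terminology of [6], and their Proposition 9 shows that the sample mean is not mean square consistent for positively correlated fields. Suppose that $\int_0^\infty x^{d-1}h(x)\,dx<\infty$. Applying Lemma 1 to the grid points shows that $R_\mu\asymp N^{-1}$, the rate for independent curves.

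The weights $w^h$ depend on $h$. Corollary 1 below shows that consistency can be achieved without knowing $h$. The optimal rate in general cannot.

**Example 2.** Take a cluster of $m^2$ points of diameter at most 1, and $m$ isolated points, each at distance greater than 1 from all other points. For $h_1=\mathbf 1_{\{0\}}$ and $h_2=\mathbf 1_{[0,1]}$, the minimax risks are $1/N$ and $1/(m+1)$.

Let $A$ be the vector of signs on the isolated points given by Lemma 3 below, with $g=h_1$ and $\gamma=1$. Let $\zeta$ and $\varepsilon_k$ be symmetric signs and $B$ a Bernoulli$(1/2)$ variable, independent of each other and of $A$. Consider two scalar fields, multiplied by $e_1$:

- The first equals $\sqrt2B\varepsilon_k$ on the cluster and $A_k$ elsewhere. It lies in $\mathcal P(h_1)$ and has mean $0$.
- The second equals $1+\zeta$ on the cluster and $1+\sqrt2B\varepsilon_k$ elsewhere. It lies in $\mathcal P(h_2)$ and has mean $1$.

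The sample that is $0$ on the cluster and $1$ elsewhere has probability at least $1/(18\kappa m)$ under the first law and $1/4$ under the second. At this sample, any estimator misses one of the two means by at least $1/2$. Its risk therefore exceeds one of the two minimax risks by a factor of order at least $\sqrt N$.

## 4. Minimax estimation of the covariance operator

We allow different weights for averaging and for centering:
$$\hat\Gamma_{w,w'}=\sum_kw_k(X_k-\bar X_{w'})\otimes(X_k-\bar X_{w'}).$$
The usual sample covariance operator is $\hat\Gamma_{u,u}$. Under $4+\delta$ moments, Proposition 7 of [6] bounds its mean squared error by
$$2\{H(\rho)+H(0)I_\rho\}+2K(\delta)\{h(\rho)+h(0)I_\rho\}^{\delta/(2+\delta)}.\tag{7}$$
The exponent 1 is obtained there only for bounded curves. In fact, it holds without any additional assumption.

**Proposition 2.** *Under Assumptions 1 and 2, for every weight vector $w$,*
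$$E\|\hat\Gamma_{w,w}-C\|_{\mathcal S}^2\le4\mathcal E_H(w)+4\lambda_1\mathcal E_h(w).$$
*In particular, for every $\rho\ge0$,*
$$E\|\hat\Gamma_{u,u}-C\|_{\mathcal S}^2\le4\{H(\rho)+H(0)I_\rho\}+4\lambda_1\{h(\rho)+h(0)I_\rho\}.$$

On an irregular design, a single weight vector may not come close to minimizing both energies. The next result shows that they can be minimized separately, and that no further improvement is possible.

**Proposition 3.** *For every design and all envelopes $h,H$,*
$$\frac{\Phi}{48\kappa}\le R_C\le20\,\Phi,\qquad\text{where}\quad\Phi=\min\{h(0)^2,\ \mathcal E_H^*+h(0)\mathcal E_h^*\}.$$
*The upper bound is achieved by the projection of $\hat\Gamma_{w^H,w^h}$ onto the ball $\{\|\cdot\|_{\mathcal S}\le h(0)\}$, or by the zero operator when $\Phi=h(0)^2$.*

**Example 3.** On evenly spread designs, Lemma 1 gives $R_\mu\asymp J_h$ and $R_C\asymp\min\{h(0)^2,J_H+h(0)J_h\}$. Uniform weights attain these rates.

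Consider the grid $\{1,\dots,n\}^d$, and let $x^{d-1}H(x)$ be integrable. If $x^{d-1}h(x)$ is also integrable, the sample covariance operator has risk $O(N^{-1})$. The argument behind (7) gives only $O(N^{-\delta/(2+\delta)})$, even when combined with the sharper grid bounds of [6].

If instead $h(x)=(1+x)^{-\nu}$ with $0<\nu<d$, then $R_C\asymp N^{-\nu/d}$. With a known mean, the risk would be $O(N^{-1})$. Here the unknown mean determines the rate for every estimator of $C$.

## 5. Minimax estimation of the functional principal components

Let $\hat v_j(w,w')$ be a unit eigenfunction of $\hat\Gamma_{w,w'}$ for its $j$th largest eigenvalue. Define
$$\Psi=\min\left\{1,\ \ \frac{\mathcal E_H^*+h(0)\mathcal E_h^*}{\alpha^2},\ \ \min_w\left[\frac{\mathcal E_H(w)}{\alpha^2}+\frac{\sqrt{\mathcal E_h(w)\,\mathcal E_h^*}}{\alpha}\right]\right\}.\tag{8}$$

**Proposition 4.** *Let $j\ge1$ and $0<\alpha\le h(0)$. For every design and all envelopes $h,H$,*
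$$R_{j,\alpha}\le160\,\Psi.$$
*This bound is achieved by $\hat v_j(w,w^h)$, where $w$ is either $w^H$ or a minimizer of the square bracket in (8). If $H(0)\ge h(0)^2$ and $\alpha\le h(0)/(128j)$, then*
$$R_{j,\alpha}\ge c\,\Psi,$$
*where $c>0$ depends only on $d$ and $j$.*

The two conditions for the lower bound are mild. Since $j\lambda_j\le h(0)$, the class is empty unless $\alpha\le h(0)/j$. For Gaussian curves, $E\|Y\otimes Y-C\|_{\mathcal S}^2=(\operatorname{tr}C)^2+\|C\|_{\mathcal S}^2$. Hence $H(0)\ge h(0)^2$ holds whenever the class contains a Gaussian field with total variance $h(0)$.

The proof also shows that, for any weights with $\mathcal E_h(w')\le\mathcal E_h(w)$,
$$E\operatorname{dist}^2(\hat v_j(w,w'),v_j)\le72\left[\frac{\mathcal E_H(w)}{\alpha^2}+\frac{\sqrt{\mathcal E_h(w)\mathcal E_h(w')}}{\alpha}\right].\tag{9}$$

**Example 4.** For every design, $\Psi\ge\min\{1,\mathcal E_H^*/\alpha^2+\mathcal E_h^*/\alpha\}$. On evenly spread designs, taking $w=u$ and using Lemma 1 therefore gives
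$$\Psi\asymp\min\{1,\ J_H/\alpha^2+J_h/\alpha\}.$$
By (9), the ordinary empirical FPC's attain this rate. The cost of centering is proportional to $\alpha^{-1}$, whereas inserting the covariance risk into the usual perturbation inequality gives $\alpha^{-2}$.

The next example shows that the geometric mean in (8) is needed.

**Example 5.** Take $q$ clusters of $q^3$ points, each of diameter at most 1, and $q^2$ single points. Let these $q+q^2$ groups be more than 1 apart. Set $h=\mathbf 1_{[0,1]}$, $H=\mathbf 1_{\{0\}}$ and $\alpha=1/q$, with $q\ge128j$. Then $\mathcal E_h^*\asymp q^{-2}$ and $\mathcal E_H^*\asymp q^{-4}$.

If $w$ gives the single points mass at least $1/2$, then $\mathcal E_H(w)/\alpha^2\ge1/4$. Otherwise $\mathcal E_h(w)\ge1/(4q)$. Since $\mathcal E_h(u)\asymp q^{-1}$ and $\mathcal E_H(u)\asymp q^{-4}$, we conclude that $R_{j,\alpha}\asymp q^{-1/2}$. This lies strictly between the orders $\mathcal E_H^*/\alpha^2+\mathcal E_h^*/\alpha\asymp q^{-1}$ and $R_C/\alpha^2\asymp1$.

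We finish with a criterion for consistency. Let $M(\mathfrak S)$ be the number of cubes $\mathbf z+[0,1)^d$, $\mathbf z\in\mathbb Z^d$, that meet $\mathfrak S$. Let $w^\circ$ give each of these cubes the same mass, shared equally among its points.

**Corollary 1.** *Fix envelopes $h,H$ with $h(\rho)>0$ for some $\rho>0$, and let $\mathfrak S_N$ be a sequence of designs. Each of the statements $R_\mu\to0$ and $R_C\to0$ is equivalent to $M(\mathfrak S_N)\to\infty$. So is $R_{j,\alpha}\to0$, for fixed $j,\alpha$, under the conditions of the lower bound in Proposition 4.*

*If $M(\mathfrak S_N)\to\infty$, the estimators $\bar X_{w^\circ}$, $\hat\Gamma_{w^\circ,w^\circ}$ and $\hat v_j(w^\circ,w^\circ)$, which do not depend on $h$ or $H$, are mean square consistent uniformly over the respective classes.*

The lower bounds in Propositions 3 and 4 refer to the full classes defined by the assumptions of [6]. Their proofs use non-Gaussian fields that depend on the design. We do not claim that these rates are optimal over Gaussian or strictly stationary subclasses.

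## 6. Proofs of the results of Sections 2–5

**Proof of Lemma 1.** For fixed $w$, both $\mathcal E_g(w)$ and $J_g$ are linear in $g$. We have $g=\int_0^{g(0)}\mathbf 1_{\{g>y\}}\,dy$, and each level set is an interval $[0,\rho]$ or an increasing union of such intervals. It is thus enough to treat $g=\mathbf 1_{[0,\rho]}$. In that case $J_g=N^{-1}+m^d/d$, where $m=\min(1,\rho/a)$.

If $\rho>0$, the cube can be divided into at most $(2\sqrt d/m)^d$ sets of diameter at most $\rho$. By (4), every $w$ satisfies $\mathcal E_g(w)\ge\max\{N^{-1},(m/(2\sqrt d))^d\}$. Under (5), $\mathcal E_g(u)\le I_\rho\le L(N^{-1}+m^d)$. ∎

We will use three standard facts. First, it suffices to construct fields on $\mathfrak S$. Placing independent copies of $X_1$ at all remaining sites preserves the assumptions.

Second, let $K$ be a symmetric matrix, and let $w$ minimize $w^TKw$ over weight vectors, with minimum $r$. Differentiating along the segment from $w$ to the $k$th unit vector gives
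$$(Kw)_k\ge r\quad\text{for every }k.\tag{10}$$

Third, we use Le Cam's two-point argument, see [14]. Suppose that two laws of the sample both dominate $pQ$ for some probability measure $Q$, and that their parameters are at distance $D$. By the triangle inequality, the two squared errors of any estimator sum to at least $D^2/2$. Integrating with respect to $pQ$ shows that
$$\text{the larger of the two risks is at least }pD^2/4.\tag{11}$$

The next lemma replaces an envelope by a covariance function. The comparison of Euclidean and dyadic energies behind part (ii) is due to Benjamini and Peres [1] and Pemantle and Peres [12]. Random dyadic grids are a device of Nazarov et al. [11]. We write $b(Q)=\sum_{\mathbf s_k\in Q}b_k$.

**Lemma 2.** *For every envelope $g$ there is a stationary isotropic covariance function $K$ with $K(\mathbf s,\mathbf s)=g(0)$ and $0\le K(\mathbf s,\mathbf s')\le g(\|\mathbf s-\mathbf s'\|_2)$. Its matrix on any design $\mathfrak T$, also denoted by $K$, satisfies:*

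*(i) $K=\sum_{Q\subset\mathfrak T}c_Q\mathbf 1_Q\mathbf 1_Q^T$ with $c_Q\ge0$;*

*(ii) $w^TKw\ge\mathcal E_g(w)/\kappa$ for every weight vector $w$;*

*(iii) $b^TKb\ge b(\mathfrak T)^2\,\mathcal E_g^*(\mathfrak T)/\kappa$ for every real vector $b$.*

**Proof.** Let $\mathcal D_m$, $m\in\mathbb Z$, be nested grids of half-open cubes of side $2^m$ and diameter $\rho_m=2^m\sqrt d$. Put $\beta_m=g(\rho_m)-g(2\rho_m)$. Add the index $m=-\infty$, with $\mathcal D_{-\infty}$ the partition into points, $\rho_{-\infty}=0$ and $\beta_{-\infty}=g(0)-g(0+)$. Then $\sum_{i\ge m}\beta_i=g(\rho_m)$ for every $m$. By the monotonicity of $g$,
$$\sum_m\beta_m\mathbf 1\{x\le\rho_m\}\le g(x)\le\sum_m\beta_m\mathbf 1\{x\le2\rho_m\},\qquad x\ge0.\tag{12}$$
Define
$$K_{\mathcal D}(\mathbf s,\mathbf s')=\sum_m\beta_m\sum_{Q\in\mathcal D_m}\mathbf 1_Q(\mathbf s)\mathbf 1_Q(\mathbf s').$$
This kernel satisfies (i), equals $g(0)$ on the diagonal, and is dominated by $g$ because of the first inequality in (12).

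Call $Q,Q'\in\mathcal D_m$ neighbors if they contain points at distance at most $2\rho_m$. Each $Q$ has at most $\kappa$ neighbors, including itself. The second inequality in (12) and $2w(Q)w(Q')\le w(Q)^2+w(Q')^2$ give
$$\mathcal E_g(w)\le\kappa\sum_m\beta_m\sum_{Q\in\mathcal D_m}w(Q)^2=\kappa\,w^TK_{\mathcal D}w,$$
which is (ii).

For (iii), we may assume that $b(\mathfrak T)=1$. The traces of the $\mathcal D_m$ on $\mathfrak T$, together with $\{\mathfrak T\}$, form a finite chain of partitions. Starting from $w(\mathfrak T)=1$, divide the mass of each block $Q$ among its sub-blocks $Q'$ in proportion to the positive parts $b(Q')^+$. A block of mass zero passes on zero. Since $b(Q)^+\le\sum_{Q'}b(Q')^+$, induction gives $w(Q)\le b(Q)^+$ for all blocks. The result is a weight vector with $b^TK_{\mathcal D}b\ge w^TK_{\mathcal D}w$, and (iii) follows from (ii).

Finally, let $\omega_i$, $i\in\mathbb Z$, be independent and uniform on $\{0,1\}^d$. Shift the standard grid of side $2^m$ by $\sum_{i<m}2^i\omega_i$. The shifted grids are nested, and the $m$th shift is uniform on $[0,2^m]^d$. Apply one independent Haar distributed orthogonal transformation to all the grids. Then $K=EK_{\mathcal D}$ is stationary and isotropic, and it inherits the other properties. ∎

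**Proof of Proposition 1.** The upper bound is (6) with $w=w^h$.

Suppose that we observe $\theta+G_k$, $1\le k\le N$, where $G$ is a centered Gaussian vector of known law. Let $b$ minimize $\operatorname{Var}(b^TG)$ subject to $\sum b_k=1$. Then $b^TG$ is uncorrelated with the differences $G_k-G_l$, and hence independent of them. So $\theta+b^TG$ is sufficient for $\theta$. The minimax risk for an unrestricted normal mean equals the variance [9, Chapter 5], so here it equals $\operatorname{Var}(b^TG)$. Taking for $G$ the Gaussian field with the covariance of Lemma 2 for $g=h$, and using (iii), we obtain the lower bound.

Now let $K=(h_{kl})$ be nonnegative definite. Put $w=w^h$, $r=\mathcal E_h^*$ and $U_k=(Kw)_k/r$, so that $U_k\ge1$ by (10). Let $G\sim N(0,K)$ and $G_k'=G_k/U_k+Z_k$. Here the $Z_k$ are centered normal variables with variances $h(0)(1-U_k^{-2})$, independent of each other and of $G$. The field $(\theta+G_k')e_1$ belongs to $\mathcal P(h)$.

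If $\sum b_k=1$, then $\operatorname{Cov}(b^TG',w^TG)=r=\operatorname{Var}(w^TG)$. The Cauchy–Schwarz inequality gives $\operatorname{Var}(b^TG')\ge r$, and thus $R_\mu\ge r$. ∎

The next two lemmas construct fields that respect a given envelope but take a prescribed constant value with probability comparable to the minimal energy. For pairwise independent bits, it is well known that all $N$ of them can coincide with probability of order $1/N$, see Peled et al. [13] and the references there. We need analogs for arbitrary envelopes and designs.

**Lemma 3.** *Let $g$ be an envelope with $g(0)=1$, let $\mathfrak T$ be a design, and let $0<\gamma\le1$. There is a centered random vector $A$ on $\mathfrak T$ with $|A_k|\in\{\gamma,1\}$, $0\le EA_kA_l\le g_{kl}$ and*
$$P(A_k=\gamma\text{ for all }k)\ge\frac1{9\kappa}\min\{1,\mathcal E_g^*(\mathfrak T)/\gamma^2\}.$$

**Proof.** Take $K$ from Lemma 2, and put $r=\mathcal E_g^*(\mathfrak T)/\kappa\in(0,1]$. By (iii), $K-r\mathbf 1\mathbf 1^T$ is nonnegative definite. Let $G$ be centered Gaussian with covariance
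$$\tfrac12(K-r\mathbf 1\mathbf 1^T)+\tfrac12(1+r)I.$$
Its coordinates have unit variance. By Sheppard's arcsine formula, for $k\ne l$,
$$E[\operatorname{sign}G_k\operatorname{sign}G_l]=\phi(K_{kl}-r),\qquad\phi(x)=\frac2\pi\arcsin\frac x2.$$
The function $\phi$ is odd, and $1/\pi\le\phi'\le1$ on $[-1,1]$.

Set $p=\phi(r)/(\gamma^2+\phi(r))$. Let $A$ equal $\gamma\mathbf 1$ or $-\gamma\mathbf 1$ with probability $p/2$ each, and otherwise let $A_k=\operatorname{sign}G_k$, the choice being independent of $G$. Since $p\gamma^2=(1-p)\phi(r)$, we have for $k\ne l$
$$EA_kA_l=(1-p)\{\phi(K_{kl}-r)-\phi(-r)\}\in[0,K_{kl}].$$
Also $EA_k^2\le1$. Finally,
$$\frac p2\ge\frac{r}{2(\pi\gamma^2+r)}\ge\frac19\min(1,r/\gamma^2).\qquad∎$$

**Lemma 4.** *For every envelope $g$ and design $\mathfrak T$, there is a random vector $V$ on $\mathfrak T$ with $V_k\ge0$, $EV_k=1$, $0\le\operatorname{Cov}(V_k,V_l)\le g_{kl}$ and*
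$$P(V_k=0\text{ for all }k)\ge\frac1{3\kappa}\min\{1,\mathcal E_g^*(\mathfrak T)\}.$$

**Proof.** Take $K$ from Lemma 2, and let the weight vector $w$ minimize $w^TKw$. The minimum is
$$r=\sum_Qc_Qw(Q)^2\ge\mathcal E_g^*(\mathfrak T)/\kappa.$$
By (10), $U_k=(Kw)_k/r\ge1$. Choose a random set $Q$ with probabilities $c_Qw(Q)^2/r$, and put $\xi_k=\mathbf 1_Q(\mathbf s_k)/(w(Q)U_k)$. Then
$$E\xi_k=\frac{(Kw)_k}{rU_k}=1,\qquad0\le E\xi_k\xi_l\le\frac{K_{kl}}r.$$

Let $n=1+\lceil1/r\rceil$, and let $\xi^{(1)},\dots,\xi^{(n)}$ be independent copies of $\xi$. Independently of them, set $V=0$ with probability $1/n$, and otherwise set $V=(\xi^{(1)}+\dots+\xi^{(n)})/(n-1)$. Then $EV_k=1$, and for all $k,l$,
$$EV_kV_l=\frac{n-1}n\cdot\frac{n(n-1)+nE\xi_k\xi_l}{(n-1)^2}=1+\frac{E\xi_k\xi_l}{n-1}\in[1,1+K_{kl}].$$
It remains to note that $1/n\ge\min(1,r)/3$. ∎

For the upper bounds, fix weights $w,w'$ and write
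$$D=\sum_kw_kY_k\otimes Y_k-C,\qquad x=\|\bar Y_w\|,\qquad y=\|\bar Y_{w'}\|,\qquad z=\|D\|_{\mathcal S}.$$
By (1) and (2), $Ex^2\le\mathcal E_h(w)$, $Ey^2\le\mathcal E_h(w')$ and $Ez^2\le\mathcal E_H(w)$. The identity
$$\hat\Gamma_{w,w'}-C=D-\bar Y_w\otimes\bar Y_{w'}-\bar Y_{w'}\otimes\bar Y_w+\bar Y_{w'}\otimes\bar Y_{w'}$$
gives
$$\Delta:=\|\hat\Gamma_{w,w'}-C\|_{\mathcal S}\le z+2xy+y^2.\tag{13}$$
For every unit vector $f$, Jensen's inequality gives $\langle\bar Y_w,f\rangle^2\le\sum_kw_k\langle Y_k,f\rangle^2=\langle(C+D)f,f\rangle$. Hence
$$x^2\le\lambda_1+z.\tag{14}$$
This pathwise inequality replaces the moment interpolation used in [6].

**Proof of Proposition 2.** For $w'=w$, the above identity gives $\Delta\le z+x^2$. By (14),
$$x^4\le\lambda_1x^2+zx^2\le\lambda_1x^2+\tfrac12z^2+\tfrac12x^4,$$
so $x^4\le2\lambda_1x^2+z^2$. Therefore $\Delta^2\le2z^2+2x^4\le4z^2+4\lambda_1x^2$. Take expectations, and use (3) for the second claim. ∎

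**Proof of Proposition 3.** The zero operator has risk at most $h(0)^2$. The ball of radius $h(0)$ is convex and contains $C$, so the projected estimator has error at most $\min\{2h(0),\Delta\}$. By (14), $2xy\le2\sqrt{h(0)}\,y+z+y^2$. Thus (13) gives
$$\min\{2h(0),\Delta\}\le2z+2\sqrt{h(0)}\,y+2\min\{h(0),y^2\}\le2z+4\sqrt{h(0)}\,y.$$
For $w=w^H$ and $w'=w^h$, it follows that
$$E\min\{2h(0),\Delta\}^2\le20\{\mathcal E_H^*+h(0)\mathcal E_h^*\}.\tag{15}$$

For the lower bound, take $V$ from Lemma 4 with $g=H/h(0)^2$, and independent symmetric signs $\varepsilon_k$. The field $X_k=\varepsilon_k\sqrt{h(0)V_k}\,e_1$ has mean zero, is uncorrelated across sites, and has $C=h(0)e_1\otimes e_1$. Since $X_k\otimes X_k-C=h(0)(V_k-1)e_1\otimes e_1$, it belongs to $\mathcal P(h,H)$. On $\{V=0\}$ it coincides with the zero field, whose covariance operator is zero. By (11),
$$R_C\ge\min\{h(0)^2,\mathcal E_H^*\}/(12\kappa).$$

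Next, take $A$ from Lemma 3 with $g=h/h(0)$ and $\gamma=1$. The field $X_k=\sqrt{h(0)}A_ke_1$ has mean zero and satisfies $X_k\otimes X_k=h(0)e_1\otimes e_1=C$. It therefore belongs to $\mathcal P(h,H)$. On $\{A=\mathbf 1\}$ it coincides with the deterministic field $\sqrt{h(0)}e_1$, whose covariance operator is zero. By (11),
$$R_C\ge h(0)\mathcal E_h^*/(36\kappa).$$
The two bounds give $\Phi\le(12+36)\kappa R_C$. ∎

The lower bound for the FPC's uses Lemma 3 on one part of the design and Lemma 4 on the rest. The following lemma selects the parts.

**Lemma 5.** *For envelopes $g_1,g_2$, there is a partition $\mathfrak S=\mathfrak T_1\cup\mathfrak T_2$ such that each nonempty part satisfies*
$$\mathcal E_{g_i}^*(\mathfrak T_i)\ge\mathcal E_{g_1+g_2}^*(\mathfrak S)/(4\kappa).$$

**Proof.** Let $K_i$ be the matrix of Lemma 2 for $g_i$. Let $w$ minimize $w^T(K_1+K_2)w$ over weight vectors, with minimum $r$. By (ii), $r\ge\mathcal E_{g_1+g_2}^*/\kappa$. Put $\mathfrak T_1=\{\mathbf s_k:(K_1w)_k\ge r/2\}$. By (10), $(K_2w)_k\ge r/2$ on the complement $\mathfrak T_2$. For any weight vector $w'$ supported on $\mathfrak T_i$,
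$$r^2/4\le(w'^TK_iw)^2\le(w'^TK_iw')(w^TK_iw)\le\mathcal E_{g_i}(w')\,r.\qquad∎$$

**Proof of Proposition 4.** *Upper bound.* We begin with the usual perturbation argument, cf. Lemma 4.3 of Bosq [2]. Let $\hat v=\hat v_j(w,w')$ have eigenvalue $\hat\lambda_j$. Weyl's inequality gives $|\hat\lambda_j-\lambda_j|\le\Delta$, so
$$\alpha\{1-\langle\hat v,v_j\rangle^2\}^{1/2}\le\|(C-\lambda_j)\hat v\|\le2\Delta.$$
Since $\operatorname{dist}^2(\hat v,v_j)\le2\{1-\langle\hat v,v_j\rangle^2\}\le2$, we obtain
$$\operatorname{dist}^2(\hat v,v_j)\le8\alpha^{-2}\min(\alpha,\Delta)^2.$$
The risk is always at most 2. By (15), the risk of $\hat v_j(w^H,w^h)$ is at most 160 times the second term in (8). Finally, (13) and the inequality $\min(\alpha,b)^2\le\alpha b$ give
$$\min(\alpha,\Delta)^2\le3(z^2+2\alpha xy+\alpha y^2).$$
Taking expectations and using the Cauchy–Schwarz inequality proves (9). With $w'=w^h$, this gives the third term in (8).

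*Lower bound.* Dividing $X$ by $\sqrt{h(0)}$ replaces $(h,H,\alpha)$ by $(h/h(0),H/h(0)^2,\alpha/h(0))$ and changes neither $R_{j,\alpha}$ nor $\Psi$. We may thus assume that $h(0)=1\le H(0)$. Put $\sigma^2=1/(8j)$ and $\tau=\sigma/4$, so that $\alpha\le\tau^2$. Below, $c$ denotes positive constants depending only on $d$ and $j$.

*Step 1: two fields with orthogonal FPC's.* Let $A,V$ be random vectors on $\mathfrak S$, with any joint law, such that
$$\begin{gathered}EA_k=0,\qquad|A_k|\le2\tau,\qquad|EA_kA_l|\le h_{kl},\\ V_k\ge0,\qquad EV_k=1,\qquad|\operatorname{Cov}(V_k,V_l)|\le H_{kl}/(32\alpha^2).\end{gathered}\tag{16}$$
Put $B^+=2\alpha V$ and $B^-=0$. Let $\eta\ge0$, and let $\varepsilon_{ik}$ be independent symmetric signs, independent of $(A,V)$. Define
$$X_k^\pm=\Bigl\{\mp\eta+A_k+\varepsilon_{1k}\sqrt{\sigma^2-\alpha+B_k^\pm-A_k^2}\Bigr\}e_1+\sigma\varepsilon_{2k}e_2+2\sigma\sum_{i=3}^{j+1}\varepsilon_{ik}e_i.$$
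The expression under the root is at least $11\tau^2$, and the mean is $\mp\eta e_1$.

Given $(A,V)$, the centered curves $Y_k^\pm$ are independent with conditional means $A_ke_1$. The conditional mean of $Y_k^\pm\otimes Y_k^\pm$ is diagonal in the basis $(e_i)$, with entries
$$\sigma^2-\alpha+B_k^\pm,\qquad\sigma^2,\qquad4\sigma^2\ \ (j-1\text{ times}).$$
The covariance operator $C^\pm$ therefore has the same form, with first entry $\sigma^2\pm\alpha$. In both cases the $j$th gap is $\alpha$. The $j$th FPC is $e_1$ for $X^+$ and $e_2$ for $X^-$.

For $k\ne l$, the expectations in (1) and (2) equal $EA_kA_l$ and $\operatorname{Cov}(B_k^\pm,B_l^\pm)$, so both conditions follow from (16). For $k=l$, we use
$$\|Y_k^\pm\|^2\le(4j-1)\sigma^2+2B_k^\pm.$$
The right-hand side has mean at most $4j\sigma^2=1/2$ and variance at most $H(0)/2$. Hence $E\|Y_k^\pm\|^2\le1$ and
$$E\|Y_k^\pm\otimes Y_k^\pm-C^\pm\|_{\mathcal S}^2\le E\|Y_k^\pm\|^4\le\tfrac14+\tfrac12H(0)\le H(0).$$
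Thus both fields belong to $\mathcal P_{j,\alpha}(h,H)$.

*Step 2: a common component.* Let $\chi$ be the indicator vector of a set $\mathfrak T_1\subset\mathfrak S$, and let $t\ge0$. Suppose that either $\mathfrak T_1$ is empty or $2t\eta=\alpha$. Consider the events
$$\Omega^\pm=\{A=t\chi\pm\eta\mathbf 1,\ V=\chi\}.$$
Note that $2\alpha\chi_k-(t\chi_k+\eta)^2=-(t\chi_k-\eta)^2$. So, for either sign, on $\Omega^\pm$ we have
$$\mp\eta+A_k=t\chi_k,\qquad B_k^\pm-A_k^2=-(t\chi_k-\eta)^2.$$
The law of $X^+$ given $\Omega^+$ is therefore the law of $X^-$ given $\Omega^-$. Since $\operatorname{dist}^2(e_1,e_2)=2$, (11) yields
$$R_{j,\alpha}\ge\tfrac12\min\{P(\Omega^+),P(\Omega^-)\}.\tag{17}$$

*Step 3: choice of $A$ and $V$.* First take $\mathfrak T_1=\emptyset$, $A=0$ and $\eta=0$. Take $V$ from Lemma 4 on $\mathfrak S$ with $g=H/(32\alpha^2)$. Then (17) gives
$$R_{j,\alpha}\ge c\min\{1,\mathcal E_H^*/\alpha^2\}.\tag{18}$$

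Next fix $t\in[\sqrt\alpha,\tau]$, and put $\eta=\alpha/(2t)\le\tau$. Define
$$f_1(t)=\mathcal E^*_{h/t^2+H/\alpha^2},\qquad f_2(t)=t^2\mathcal E_h^*/\alpha^2.$$
Let $\mathfrak T_1,\mathfrak T_2$ be given by Lemma 5 for $g_1=h/t^2$ and $g_2=H/\alpha^2$. We use three random vectors:

- $A'$, from Lemma 3 on $\mathfrak T_1$ with $g=h$ and $\gamma=t/\tau$, extended by $0$ to $\mathfrak T_2$;
- $A''$, from Lemma 3 on $\mathfrak S$ with $g=h$ and $\gamma=\eta/\tau$;
- $V$, from Lemma 4 on $\mathfrak T_2$ with $g=H/(32\alpha^2)$, extended by $1$ to $\mathfrak T_1$.

If a part is empty, only the deterministic extension remains. By Lemmas 3–5, each of the events
$$\{\tau A'=t\chi\},\qquad\{\tau A''=\eta\mathbf 1\},\qquad\{V=\chi\}$$
has probability at least $p=c\min\{1,f_1(t),f_2(t)\}$.

Each of the three laws is thus a mixture in which the stated point mass has weight $p$. Using one Bernoulli$(p)$ variable for all three mixtures, we couple the vectors so that the three events occur together with probability at least $p$.

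Let $\zeta$ be an independent symmetric sign, and put $A=\tau(A'+\zeta A'')$. The sign removes the cross-covariances, so $0\le EA_kA_l\le2\tau^2h_{kl}$ and (16) holds. Moreover, $P(\Omega^\pm)\ge p/2$. By (17),
$$R_{j,\alpha}\ge c\min\{1,f_1(t),f_2(t)\},\qquad\sqrt\alpha\le t\le\tau.\tag{19}$$

*Step 4: choice of $t$.* If $f_1(\tau)\ge f_2(\tau)$, then (18) and (19) at $t=\tau$ give
$$R_{j,\alpha}\ge c\min\{1,(\mathcal E_H^*+\mathcal E_h^*)/\alpha^2\}\ge c\,\Psi.$$

Suppose instead that $f_1(\tau)<f_2(\tau)$. Both functions are continuous, and $f_1(\sqrt\alpha)\ge\mathcal E_h^*/\alpha=f_2(\sqrt\alpha)$. Hence $f_1(t)=f_2(t)$ for some $t\in[\sqrt\alpha,\tau]$. Let $w$ attain the minimal energy defining $f_1(t)$. Then
$$\frac{\mathcal E_H(w)}{\alpha^2}\le f_1(t),\qquad\frac{\sqrt{\mathcal E_h(w)\mathcal E_h^*}}\alpha=\Bigl\{\frac{\mathcal E_h(w)}{t^2}f_2(t)\Bigr\}^{1/2}\le f_1(t).$$
Thus $\Psi\le\min\{1,2f_1(t)\}$, and (19) again gives $R_{j,\alpha}\ge c\,\Psi$. ∎

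**Proof of Corollary 1.** Write $M=M(\mathfrak S_N)$. A ball of radius $\rho$ meets at most $(2\rho+2)^d$ unit cubes. So, for every envelope $g$ and every $\rho>0$,
$$\mathcal E_g(w^\circ)\le g(\rho)+g(0)(2\rho+2)^d/M.$$
If $M\to\infty$, then $\mathcal E_g(w^\circ)\to0$. The three consistency statements follow from (6), Proposition 2 and (9).

Conversely, fix $\rho>0$ with $h(\rho)>0$. Subdividing the occupied cubes and using (4), we obtain
$$\mathcal E_h^*\ge\frac{h(\rho)}{\lceil\sqrt d/\rho\rceil^dM}.$$
Moreover, $\Phi\ge h(0)\mathcal E_h^*$ and $\Psi\ge\min\{1,\mathcal E_h^*/\alpha\}$. By Propositions 1, 3 and 4, all three risks stay bounded away from zero along any subsequence on which $M$ is bounded. ∎

## References

[1] Benjamini, I. and Peres, Y. (1992). Random walks on a tree and capacity in the interval. *Ann. Inst. Henri Poincaré Probab. Stat.* **28** 557–592.

[2] Bosq, D. (2000). *Linear Processes in Function Spaces*. New York: Springer.

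[3] Bourarach, N., Picard, F., Rivoirard, V. and Roche, A. (2026). Minimax estimation of functional principal components from noisy discretized functional data: the case of smooth processes. arXiv:2605.06417.

[4] Dette, H., Pepelyshev, A. and Zhigljavsky, A. (2016). Best linear unbiased estimators in continuous time regression models. arXiv:1611.09804.

[5] Gromenko, O., Kokoszka, P., Zhu, L. and Sojka, J. (2012). Estimation and testing for spatially indexed curves with application to ionospheric and magnetic field trends. *Ann. Appl. Stat.* **6** 669–696.

[6] Hörmann, S. and Kokoszka, P. (2013). Consistency of the mean and the principal components of spatially distributed functional data. *Bernoulli* **19** 1535–1558.

[7] Jirak, M. (2015). Optimal eigen expansions and uniform bounds. arXiv:1501.01271.

[8] Kojevnikov, D. and Song, K. (2021). Some impossibility results for inference with cluster dependence with large clusters. arXiv:2109.03971.

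[9] Lehmann, E.L. and Casella, G. (1998). *Theory of Point Estimation*, 2nd ed. New York: Springer.

[10] Liu, C., Ray, S. and Hooker, G. (2014). Functional principal components analysis of spatially correlated data. arXiv:1411.4681.

[11] Nazarov, F., Treil, S. and Volberg, A. (2003). The $Tb$-theorem on non-homogeneous spaces. *Acta Math.* **190** 151–239.

[12] Pemantle, R. and Peres, Y. (1995). Galton–Watson trees with the same mean have the same polar sets. *Ann. Probab.* **23** 1102–1124.

[13] Peled, R., Yadin, A. and Yehudayoff, A. (2008). The maximal probability that $k$-wise independent bits are all 1. arXiv:0801.0059.

[14] Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. New York: Springer.

[15] Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

[16] Zhang, H. and Li, Y. (2020). Unified principal component analysis for sparse and dense functional data under spatial dependency. arXiv:2006.13489.
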